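\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\sca}{\mathrm{sc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Backscattering with one direction]{Inverse Backscattering for the Nonlinear Schr\"odinger Equation with One Direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We prove uniqueness in the inverse backscattering problem for the equation $(i\p_t+\Delta-V(x))u=a(x)|u|^{2m}u$. Both coefficients are unknown. They are real, smooth and compactly supported, and the only other assumption is $a\not\equiv0$. In every dimension $n\ge2$, the echoes of small plane waves from an open set of directions determine $V$ and $a$. In dimensions two and three, the echoes from a single direction already determine $V$ and $a$, up to the rigid motions that preserve the incident wave fronts. We show that the latter statement is false for $n\ge9$.
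\end{abstract}

\section{Introduction}

This paper concerns the recovery of a nonlinear medium from its echo. A plane wave is sent towards the medium, and only the plane wave returning in the opposite direction is recorded. Let $n\ge2$ and $m\ge1$ be integers, let $T,R>0$, and put $B:=\{x\in\R^n:|x|<R\}$. For real-valued $V,a\in C_c^\infty(B)$ we study
\begin{equation}\label{NLS}
(i\p_t+\Delta-V(x))u=a(x)|u|^{2m}u,\qquad 0<t<T.
\end{equation}
Fix $\omega\in\mathbb S^{n-1}$. A signal $f\in C_c^\infty(0,T)$, with $\hat f(\lambda):=\int e^{i\lambda t}f(t)\,dt$, generates the incident wave
\begin{equation}\label{incident}
u_f^{\inc}(t,x):=\frac1{2\pi}\int_\R e^{ik(\lambda)(x\cdot\omega+R)-i\lambda t}\hat f(\lambda)\,d\lambda,\qquad x\cdot\omega\ge-R.
\end{equation}
Here $k(\lambda)$ is the continuous branch of $\sqrt\lambda$ on $\operatorname{Im}\lambda\ge0$ with $\operatorname{Im}k\ge0$. This wave solves the free equation, vanishes for $t\le0$, and equals $f(t)$ on the hyperplane $x\cdot\omega=-R$. We write $u=u_f^{\inc}+u^{\sca}$, where
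\begin{equation}\label{scattered}
\left\{\begin{array}{rcll}
(i\p_t+\Delta)u^{\sca}&=&Vu+a|u|^{2m}u&\quad\hbox{in }(0,T)\times\R^n,\\
u^{\sca}&=&0&\quad\hbox{on }\{0\}\times\R^n.
\end{array}\right.
\end{equation}
Let $\mathcal S_\delta:=\{f\in C_c^\infty(0,T):\|f\|_{H^n(\R)}<\delta\}$. For small $\delta>0$, Proposition~\ref{prop:forward} allows us to define the \emph{backscattering map}
\[
\Lambda^\omega_{V,a}f(t):=-\int_{x\cdot\omega=-R}\omega\cdot\nabla u^{\sca}(t,x)\,dS(x),\qquad f\in\mathcal S_\delta,\quad 0<t<T.
\]
Both the input and the output are scalar functions of time. The linear part of $\Lambda^\omega_{V,a}$ is the time-domain form of the classical backscattering amplitude of $-\Delta+V$ in the direction $\omega$. We ask whether these maps determine $V$ and $a$.

\subsection{Main results}

Throughout, $V_j,a_j\in C_c^\infty(B)$, $j=1,2$, are real-valued. We write $\Lambda^\omega_{V_1,a_1}=\Lambda^\omega_{V_2,a_2}$ if the two maps agree on $\mathcal S_\delta$ for some $\delta>0$.

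\begin{theorem}[Global uniqueness]\label{thm:global}
Let $n\ge2$ and $a_1\not\equiv0$. If $\Lambda^\omega_{V_1,a_1}=\Lambda^\omega_{V_2,a_2}$ for all $\omega$ in a nonempty open subset of $\mathbb S^{n-1}$, then $V_1=V_2$ and $a_1=a_2$.
\end{theorem}

The potentials need not be small or generic, and $T$ may be arbitrarily small. The coefficient $a_1$ may change sign, and its support may be a small set disjoint from that of $V_1$.

Our principal result uses only one direction. Moving the medium by an isometry that preserves $x\cdot\omega$ does not change $\Lambda^\omega_{V,a}$. In the physical dimensions there is no other ambiguity.

\begin{theorem}[Uniqueness with one direction]\label{thm:one}
Let $n\in\{2,3\}$ and $a_1\not\equiv0$. Suppose that $\Lambda^\omega_{V_1,a_1}=\Lambda^\omega_{V_2,a_2}$ for one $\omega\in\mathbb S^{n-1}$. Then there is an isometry $\Psi$ of $\R^n$ with $\Psi(x)\cdot\omega=x\cdot\omega$ for all $x$, such that
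\[
V_1=V_2\circ\Psi,\qquad a_1=a_2\circ\Psi .
\]
\end{theorem}

Some restriction on the dimension is necessary.

\begin{theorem}[Non-uniqueness]\label{thm:counter}
Let $n\ge9$ and $\omega\in\mathbb S^{n-1}$. There are nonzero $a_1,a_2$ with $\Lambda^\omega_{0,a_1}=\Lambda^\omega_{0,a_2}$ such that $a_1\ne a_2\circ\Psi$ for every isometry $\Psi$ preserving $x\cdot\omega$.
\end{theorem}

For $m=1$, \eqref{NLS} is the Gross--Pitaevskii equation with an external potential and a localized interaction. It also describes paraxial beams in Kerr media. Theorem~\ref{thm:one} says that one flat transducer, which is never moved, identifies such a medium in three dimensions.

For the linear equation, uniqueness from backscattering data is a long-standing question, regarded as open even when all directions are used; see \cite{RU,ELLPT}. Local and generic uniqueness were obtained in \cite{ER,Stefanov}, recovery of singularities in \cite{GU}, and uniqueness for angularly controlled potentials in \cite{RU}. In the related fixed angle problem the scattered wave is observed in all directions, and there two opposite incident directions suffice \cite{RS}.

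The use of nonlinear interactions in inverse problems goes back to Kurylev, Lassas and Uhlmann \cite{KLU}. For nonlinear Schr\"odinger equations, higher order linearization was combined with geometric optics in \cite{LOSST,LLZ}, and determination from the full scattering operator was studied in \cite{Weder,KMV}. Tzou \cite{Tzou} showed that one point receiver suffices for a nonlinear wave equation, with sources ranging over an open set. For nonlinear backscattering, Serov and Sandhu \cite{SS} recovered singularities. The closest result to ours is due to El Maddah, Lassas, Liimatainen, Pohjola and Tyni \cite{ELLPT}. They determine the Kerr coefficient in a Helmholtz equation with no linear inhomogeneity, from backscattering data for an open set of directions and frequencies. There the first nonlinear term of the data is the Fourier transform of the unknown. This is no longer so when $V$ is unknown, and with one direction it gives the Fourier transform only on a line. We therefore use linearizations of all orders. Our incident waves mix several frequencies, and we make no claim about monochromatic data or about the case $a\equiv0$.

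The idea of the proof is that a fast plane wave acts on the other waves as a potential $\gamma(t)a(x)$, where $\gamma$ is at our disposal. The first correction to this potential is proportional to $\gamma'(t)a(x)\,x\cdot\omega$. Consequently the data determine a positive functional on a von Neumann algebra. This step has a finite-dimensional counterpart in quantum system identification \cite{BY}. We enlarge the algebra by distance functions, as in Belishev's boundary control method \cite{KKL,BD}, and by conjugation with large phases, a device familiar from bilinear control \cite{DN}. This yields enough identities to construct $\Psi$.

Section~\ref{sec:forward} treats the direct problem. In Section~\ref{sec:global} we construct geometric optics solutions, derive the main integral identity, and prove Theorem~\ref{thm:global}. Section~\ref{sec:one} contains the proofs of Theorems~\ref{thm:one} and~\ref{thm:counter}.

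\section{Well-posedness of the scattering problem}\label{sec:forward}

\subsection{Notations}
We write $x=(z,y)$ with $z=x\cdot\omega$ and $y\in\R^{n-1}$, and put $D:=-i\nabla$ and $H:=-\Delta+V$. The $L^2$ inner product is $\langle v,v'\rangle$, and $(v,v'):=\int vv'\,dx$ is the bilinear pairing. The operator
\[
\G h(t):=-i\int_0^te^{-i(t-\sigma)H}h(\sigma)\,d\sigma
\]
solves $(i\p_t-H)\G h=h$ with zero initial value. It is bounded on $C([0,T];H^l(\R^n))$ for every $l\ge0$. The total wave for $a=0$ is
\[
w_f:=u_f^{\inc}+\G(Vu_f^{\inc}).
\]

\subsection{Well-posedness}

\begin{proposition}\label{prop:forward}
There is $\delta>0$ such that for $f\in\mathcal S_\delta$ the problem \eqref{scattered} has a unique solution $u^{\sca}\in C([0,T];H^n(\R^n))$. This solution depends real-analytically on $f$, and it is continuous in $t$ with values in the Schwartz space. For every $g\in C_c^\infty(0,T)$,
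\begin{equation}\label{pairing}
2\int_0^T\big(\Lambda^\omega_{V,a}f-\Lambda^\omega_{V,0}f\big)(t)\,g(T-t)\,dt=\int_0^T\big(a|u|^{2m}u(t),\,w_g(T-t)\big)\,dt .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{incident}, $\|u_f^{\inc}\|_{C([0,T];H^n(B))}\le C\|f\|_{H^n}$. The problem is equivalent to
\begin{equation}\label{duhamel}
u=w_f+\G(a|u|^{2m}u).
\end{equation}
Since $H^n$ is an algebra, the analytic implicit function theorem gives existence and analytic dependence. Uniqueness follows from Gronwall's inequality in $L^2$. Higher Sobolev regularity follows from Gronwall's inequality and Moser's estimate. Thus $h:=Vu+a|u|^{2m}u$ is smooth and compactly supported in $x$, and \eqref{scattered} shows that $u^{\sca}(t)$ is a Schwartz function.

Extend $h$ by zero for $t>T$, and continue $u^{\sca}$ accordingly. The function $p=\int u^{\sca}dy$ solves $(i\p_t+\p_z^2)p=\int h\,dy$. For $\operatorname{Im}\lambda>0$, the operator $(\lambda+\p_z^2)^{-1}$ has kernel $e^{ik|z-z'|}/(2ik)$. Hence the Fourier--Laplace transform of $p$ satisfies
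\[
-2\p_z\hat p(\lambda,-R)=\int e^{ik(\lambda)(z+R)}\hat h(\lambda,x)\,dx .
\]
Multiplying by $\hat g$, inverting the transform and evaluating at time $T$, we get
\begin{equation}\label{pairing0}
2\int_0^T\Lambda^\omega_{V,a}f(t)\,g(T-t)\,dt=\int_0^T\big(h(t),u_g^{\inc}(T-t)\big)\,dt .
\end{equation}
Subtract the same formula for $a=0$. With $F=a|u|^{2m}u$, the difference of the two sources is $F+V\G F$. As $e^{-itH}$ is symmetric for the bilinear pairing,
\[
\int_0^T\big(V\G F(t),u^{\inc}_g(T-t)\big)\,dt=\int_0^T\big(F(t),\G(Vu_g^{\inc})(T-t)\big)\,dt .
\]
This proves \eqref{pairing}.
\end{proof}

\section{Proof of Theorem \ref{thm:global}}\label{sec:global}

\subsection{Geometric optics solutions}
Let $\beta\in C_c^\infty(0,T)$ be real. For $K\ge2$ set
\[
\Phi_K:=Kz-K^2t,\qquad f_{\beta,K}(t):=e^{-iKR-iK^2t}\beta(t).
\]
We use the standard ansatz with a linear phase, as in \cite{LOSST} and \cite[Section 4.1]{LLZ}. On $z\ge-R$ define
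\begin{equation}\label{transport}
b_0=\beta(t),\qquad 2i\p_zb_j=-(i\p_t+\Delta-V)b_{j-1},\qquad b_j|_{z=-R}=0\quad(j\ge1).
\end{equation}
Each $b_j$ vanishes for $t\notin\supp\beta$.

\begin{lemma}\label{lem:GO}
For every $J\ge1$,
\begin{equation}\label{GO}
w_{f_{\beta,K}}=e^{i\Phi_K}\sum_{j=0}^JK^{-j}b_j+O(K^{n-J})\quad\hbox{in }C([0,T];H^n(B)).
\end{equation}
In particular, with $\gamma:=\beta^{2m}$, we have uniformly on $[0,T]\times B$
\begin{equation}\label{intensity}
|w_{f_{\beta,K}}|^{2m}=\gamma(t)-\frac{z+R}{2K}\,\gamma'(t)+O(K^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
Let $b_j^0$ be the solutions of \eqref{transport} for $V=0$. By \eqref{incident}, the incident wave is
\[
u^{\inc}=\frac{e^{i\Phi_K}}{2\pi}\int e^{i(k(K^2+\lambda)-K)(z+R)-i\lambda t}\hat\beta(\lambda)\,d\lambda .
\]
The region $|\lambda|>K$ contributes $O(K^{-\infty})$, and for $|\lambda|\le K$ we apply Taylor's formula. Thus $e^{-i\Phi_K}u^{\inc}$ has an asymptotic expansion in powers of $K^{-1}$, with all derivatives, on $|z|\le R$. The free equation and the boundary value at $z=-R$ show that its coefficients are the $b_j^0$.

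Put $c:=\sum_{j=1}^JK^{-j}(b_j-b_j^0)$. By induction on $j$, this function vanishes near $z=-R$ and for $|y|\ge R$. We extend it by zero to $z<-R$. Let $\chi(z)$ be smooth, equal to $1$ for $z\le R+1$ and to $0$ for $z\ge R+2$. By \eqref{transport},
\[
(i\p_t-H)(\chi e^{i\Phi_K}c)=Vu^{\inc}+e^{i\Phi_K}h_K+O(K^{n-J})\quad\hbox{in }C([0,T];H^n(\R^n)),
\]
where $h_K=2iK\chi'c+2\chi'\p_zc+\chi''c$. The functions $h_K$ are bounded in $C_c^\infty$ and supported in $z\ge R+1$.

The solution of $(i\p_t+\Delta)\rho=e^{i\Phi_K}h_K$ with $\rho(0)=0$ is
\[
\rho(t,x)=-ie^{i\Phi_K}\int_0^t\big(e^{i\eta\Delta}h_K(t-\eta)\big)(x-2K\eta\omega)\,d\eta .
\]
For $x\in B$, the $z$-coordinate of $x-2K\eta\omega$ is at distance at least $1+2K\eta$ from those of $\supp h_K$. We integrate by parts $l\ge n/2$ times in this coordinate in the kernel of $e^{i\eta\Delta}$. The integrand and its $x$-derivatives are then bounded by
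\[
C\eta^{-n/2}\Big(\frac{\eta}{1+2K\eta}\Big)^l\le CK^{n/2-l}.
\]
So $\rho=O(K^{-\infty})$ in $C([0,T];H^n(B))$. The function $\G(Vu^{\inc})-\chi e^{i\Phi_K}c+\rho$ vanishes at $t=0$, and $i\p_t-H$ maps it to $-V\rho+O(K^{n-J})$. It is therefore $O(K^{n-J})$, which proves \eqref{GO}.

Finally, $b_1=-\frac12(z+R)\beta'-\frac i2\beta\int_{-R}^zV\,dz$. The second term is purely imaginary, so \eqref{intensity} follows from \eqref{GO} with $J$ large.
\end{proof}

\subsection{Higher order linearization}
Let $I_1<\dots<I_N$ be disjoint compact intervals in $(0,T)$, listed from left to right. Let $\beta_j$ be real, smooth and supported in $I_j$. Choose $K_j\in\{K,2K\}$, and put
\[
w_j:=w_{f_{\beta_j,K_j}},\qquad \Gamma_j:=a|w_j|^{2m}.
\]
For fixed $f,g\in C_c^\infty(0,T)$ define
\begin{multline*}
Q(\Gamma_1,\dots,\Gamma_N):=\int_{0<t_1<\dots<t_N<T}\big(\Gamma_N(t_N)e^{-i(t_N-t_{N-1})H}\cdots\\
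\cdots e^{-i(t_2-t_1)H}\Gamma_1(t_1)w_f(t_1),\ w_g(T-t_N)\big)\,dt_1\cdots dt_N .
\end{multline*}
This is a bounded multilinear form on functions in $L^\infty((0,T)\times B)$, extended by zero.

\begin{proposition}\label{prop:linearization}
Use the signal $\eps f+\sum_j\eps_jf_{\beta_j,K_j}$ with small complex $\eps,\eps_j$. The Taylor coefficient of $\eps|\eps_1|^{2m}\cdots|\eps_N|^{2m}$ in \eqref{pairing} equals
\[
(m+1)^N(-i)^{N-1}Q(\Gamma_1,\dots,\Gamma_N)+O(K^{-\infty}).
\]
\end{proposition}

\begin{proof}
Call a term \emph{negligible} if it is $O(K^{-\infty})$ in $C([0,T];H^n(B))$. By Lemma~\ref{lem:GO}, $w_j$ is $O(K^{-\infty})$ at times outside $I_j$. Hence $w_jw_l$ and $w_j\overline{w_l}$ are negligible for $j\ne l$.

Let $u_\mu$ be the Taylor coefficient of $u$ at a monomial $\mu$ in $\eps,\bar\eps,\eps_j,\bar\eps_j$. The nonzero coefficients of degree one are $u_\eps=w_f$ and $u_{\eps_j}=w_j$. By \eqref{duhamel}, a coefficient of higher degree is $\G$ applied to $a$ times a sum of products. Each product has $2m+1$ factors, which are coefficients of lower degree, and $m$ of them are conjugated. In particular every $u_\mu$ grows at most polynomially in $K$. We only need monomials of degree at most $2m$ in each pair $(\eps_j,\bar\eps_j)$.

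Suppose first that such a monomial $\mu$ has degree at least two and contains neither $\eps$ nor $\bar\eps$. Then $u_\mu$ is negligible, by induction on the degree. Indeed, each product either has a factor of degree at least two, or consists of $2m+1$ factors $w_j,\overline{w_j}$, which cannot all have the same index.

Next let $u_S$ be the coefficient of $\eps\prod_{j\in S}|\eps_j|^{2m}$, where $\emptyset\neq S\subset\{1,\dots,N\}$, and let $u_\emptyset=w_f$. In each product exactly one factor carries $\eps$. The product is negligible unless the other $2m$ factors have degree one and a common index $j$. These factors then exhaust the degree in $(\eps_j,\bar\eps_j)$, so $m$ of them equal $w_j$ and $m$ equal $\overline{w_j}$. The remaining factor is $u_{S\setminus\{j\}}$, not conjugated, and it has $m+1$ possible positions. Thus, up to negligible terms, the corresponding coefficient of $a|u|^{2m}u$ is
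\[
(m+1)\sum_{j\in S}\Gamma_j\,u_{S\setminus\{j\}},
\]
and $u_S$ is $\G$ applied to this coefficient. Iterating, we obtain a sum over all orderings of $\Gamma_1,\dots,\Gamma_N$. Since $\G$ is causal and $I_1<\dots<I_N$, only the increasing order contributes more than $O(K^{-\infty})$.
\end{proof}

\subsection{An integral identity}
From now until the end of Section~\ref{sec:proofone} we fix $\omega$ and assume that
\[
\Lambda^\omega_{V_1,a_1}=\Lambda^\omega_{V_2,a_2},\qquad a_1\not\equiv0 .
\]
It is convenient to treat the two media together. Let $X$ be the disjoint union of two copies of $\R^n$. A function $\phi$ on $X$ is a pair $(\phi_1,\phi_2)$. In this way $V$, $a$ and $z$ are functions on $X$, and $H=H_1\oplus H_2$ acts on $L^2(X)$. We identify bounded functions with multiplication operators. Put
\[
Y:=a\,(z+R),\qquad a[t]:=e^{itH}ae^{-itH},\qquad Y[t]:=e^{itH}Ye^{-itH}.
\]
Let $\N$ be the von Neumann algebra on $L^2(X)$ generated by
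\[
a,\qquad e^{-itH},\qquad Y[t]-Y\qquad(t\in\R).
\]
Every $W\in\N$ has the form $W_1\oplus W_2$. For $f\in C_c^\infty(0,T/2)$ let $v^f\in L^2(X)$ be the function $a\,w_f(T/4)$, computed in each medium.

\begin{lemma}\label{lem:identity}
For all $f,g\in C_c^\infty(0,T/2)$ and all $W\in\N$,
\begin{equation}\label{identity}
(W_1v_1^f,v_1^g)=(W_2v_2^f,v_2^g).
\end{equation}
\end{lemma}

\begin{proof}
The term $\Lambda^\omega_{V,0}f$ in \eqref{pairing} is linear in $f$. So by Proposition~\ref{prop:linearization}, the values of $Q(\Gamma_1,\dots,\Gamma_N)$ in the two media differ by $O(K^{-\infty})$, for each choice of the $K_j$. Write $\Gamma_j^K$ and $\Gamma_j^{2K}$ for the two choices, and let $\gamma_j=\beta_j^{2m}$. By \eqref{intensity},
\[
\Gamma_j^K\to a\gamma_j,\qquad 4K(\Gamma_j^{2K}-\Gamma_j^K)\to Y\gamma_j'
\]
uniformly as $K\to\infty$. By multilinearity, $Q$ takes the same value in both media whenever its $j$th argument is $a\gamma_j$ or $Y\gamma_j'$ for each $j$.

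In an argument of the first kind we let $\gamma_j\,dt$ tend to a Dirac mass. In an argument of the second kind we let $\gamma_j$ tend to the indicator function of an interval, so that $\gamma_j'\,dt$ tends to a difference of two Dirac masses with bounded total variation. We choose the first and last arguments of the first kind, concentrated at $T/4$ and $T/4+\sigma$, where $0<\sigma<T/4$. We also replace $g$ by $\tilde g=g(\cdot-T/2+\sigma)$, for which $w_{\tilde g}(3T/4-\sigma)=w_g(T/4)$. This gives \eqref{identity} for
\begin{equation}\label{word}
W=e^{-i\sigma H}Z_l\cdots Z_1,\qquad l\ge0,
\end{equation}
where each $Z_j$ is of the form $a[\tau]$ or $Y[\tau]-Y[\tau']$. So far the times occurring in $Z_1,\dots,Z_l$ must form an increasing sequence in $(0,\sigma)$.

List these times between $0$ and $\sigma$, and let $d_1,\dots,d_q$ be the successive differences. After expanding the differences $Y[\tau]-Y[\tau']$, each term of \eqref{word} is a product of bounded multipliers and operators $e^{-idH}$, where $d$ is a sum of some of the $d_j$. Since $H$ is bounded below, both sides of \eqref{identity} are continuous for $\operatorname{Im}d_j\le0$ and holomorphic in the interior. They agree on an open subset of $\R^q$. By the reflection principle, applied to one variable at a time, they agree on $\R^q$.

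Hence \eqref{identity} holds for the operators \eqref{word} with arbitrary real times. These span a unital $*$-algebra whose weak closure is $\N$, and \eqref{identity} is preserved under weak limits.
\end{proof}

\subsection{Unique continuation and the algebra $\N$}
We use the global form of Tataru's unique continuation theorem \cite{Tataru}; see \cite[Chapters 2 and 3]{KKL}. It states the following for $V$ smooth and independent of $t$. Let $U\subset\R^n$ be open and nonempty. If a smooth solution of $(\p_t^2-\Delta+V)\phi=0$ in $(-\tau,\tau)\times\R^n$ vanishes on $(-\tau,\tau)\times U$, then it vanishes wherever $\dist(x,U)<\tau-|t|$. Combining this with mollification in $t$ and with finite speed of propagation, we have for $v\in L^2(\R^n)$ and $0<\tau\le\infty$
\begin{equation}\label{UCP}
\cos(t\sqrt{H_j})v=0\hbox{ in }U\hbox{ for all }|t|<\tau\quad\Longleftrightarrow\quad v=0\hbox{ in }\{\dist(\cdot,U)<\tau\}.
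\end{equation}

Let $\D$ be the set of real measurable functions $\phi$ on $X$ such that $e^{i\tau\phi}\in\N$ for all $\tau\in\R$. A bounded real function belongs to $\D$ exactly when it belongs to $\N$. Real Borel functions of finitely many elements of $\D$ are in $\D$, and so are finite almost everywhere limits of sequences in $\D$. We also put
\[
\K:=\overline{\{Wa:W\in\N\}}\subset L^2(X),
\]
where $a$ is regarded as a vector. This subspace is invariant under $\N$.

\begin{lemma}\label{lem:isotropic}
We have $az\in\D$, and
\begin{equation}\label{isotropic}
\langle v_1,v_1'\rangle=\langle v_2,v_2'\rangle\qquad\hbox{for all }v,v'\in\K .
\end{equation}
In particular $\|a_1\|_{L^2}=\|a_2\|_{L^2}>0$.
\end{lemma}

\begin{proof}
Let $P$ be a bounded operator commuting with $\N$, and let $S=PY-YP$. Since $P$ commutes with $e^{itH}$ and with $Y[t]-Y$, the operator $S$ commutes with $e^{itH}$. Since $P$ commutes with $1_{\{a\ne0\}}$, we have $S=1_{\{a\neq0\}}S$. For any $v$, the function $\cos(t\sqrt H)Sv=S\cos(t\sqrt H)v$ therefore vanishes outside $B$ in each copy, for all $t$. By \eqref{UCP}, $Sv=0$. The bicommutant theorem now gives $Y\in\N$, and so $az\in\D$.

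It follows that $E_K:=1_{\{a\ne0\}}e^{-iKz}$ belongs to $\N$. Choose $\beta$ supported in $(0,T/2)$ with $\beta(T/4)=1$, and take $f=g=f_{\beta,K}$. By Lemma~\ref{lem:GO}, $e^{iK^2T/4}E_Kv^f\to a$ in $L^2(X)$. Applying \eqref{identity} to $E_KWE_K$ and letting $K\to\infty$, we get
\[
\langle W_1a_1,a_1\rangle=\langle W_2a_2,a_2\rangle,\qquad W\in\N .
\]
As $\N$ is a $*$-algebra, this implies \eqref{isotropic}.
\end{proof}

For a bounded continuous function $\psi$ on $X$, write
\[
\psi(x+tD/\tau):=e^{-it\Delta/(2\tau)}\,\psi\, e^{it\Delta/(2\tau)} .
\]
Expressions such as $x+t\nabla\phi(x)$ and $\dist(x,U)$ are always understood within the copy of $\R^n$ that contains $x$.

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item[(i)] If $U\subset X$ is open and meets both copies, and $1_U\in\D$, then $\dist(\cdot,U)\in\D$.
\item[(ii)] Let $\phi$ be real and locally Lipschitz, let $\psi$ be bounded and continuous, and let $t\in\R$. Then, strongly as $\tau\to\infty$,
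\begin{equation}\label{egorov}
e^{-i\tau\phi}\,\psi(x+tD/\tau)\,e^{i\tau\phi}\to\psi(x+t\nabla\phi(x)).
\end{equation}
If moreover $\phi,\psi\in\D$, then $\psi(x+t\nabla\phi(x))\in\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operators $1_U\cos(t\sqrt H)$, $|t|<\tau$, belong to $\N$. Hence so does the projection onto their common kernel. By \eqref{UCP}, this projection is the indicator function of $\{\dist(\cdot,U)\ge\tau\}$.

(ii) The left side of \eqref{egorov} is the function $\psi$ of the commuting self-adjoint operators $e^{-i\tau\phi}(x_l+tD_l/\tau)e^{i\tau\phi}$, $1\le l\le n$. On $C_c^\infty$ these equal $x_l+t\p_l\phi+tD_l/\tau$. They converge there to the locally bounded multiplier $x_l+t\p_l\phi$, for which $C_c^\infty$ is a core. So they converge in the strong resolvent sense, and their bounded continuous functions converge strongly \cite[Theorems VIII.25 and VIII.20]{ReedSimon}. This gives \eqref{egorov} for products of functions of one variable. The Stone--Weierstrass theorem extends it to $\psi$ vanishing at infinity, and a cutoff extends it to bounded $\psi$.

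Since $V$ is bounded, $\psi(x+tD/\tau)$ differs by $O(\tau^{-1})$ in norm from $e^{itH/(2\tau)}\psi e^{-itH/(2\tau)}$. If $\phi,\psi\in\D$, the limit in \eqref{egorov} is thus a strong limit of elements of $\N$.
\end{proof}

The next proposition separates $V$ from the Laplacian, also away from the support of $a$.

\begin{proposition}\label{prop:structure}
The functions $z$ and $V$ belong to $\D$. The algebra $\N$ contains the translations in $z$ and the operators $e^{it\Delta}$. Every bounded, compactly supported $\chi\in\D$ belongs to $\K$.
\end{proposition}

\begin{proof}
Choose $\eta>0$ so small that $U=\{a^2>\eta\}$ meets both copies. Then $\phi:=\frac12\dist(\cdot,U)^2\in\D$ by Lemma~\ref{lem:closure}(i). Let $\theta$ be continuous, equal to $0$ near $0$ and to $1$ on $[\eta/2,\infty)$. The function $\psi:=\theta(a^2)z$ is bounded and continuous, belongs to $\D$, and equals $z$ near $\overline U$. For almost every $x$, the point $x-\nabla\phi(x)$ is the point of $\overline U$ nearest to $x$. Since $z$ is affine, it follows that
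\[
z=\lim_{\eps\to0}\frac{\psi(x-(1-\eps)\nabla\phi(x))-(1-\eps)\,\psi(x-\nabla\phi(x))}{\eps}
\]
almost everywhere. By Lemma~\ref{lem:closure}(ii), $z\in\D$.

Next, strongly as $\tau\to\infty$,
\[
e^{it\tau/2}e^{-i\tau z}e^{-itH/(2\tau)}e^{i\tau z}=e^{-it(D_z+H/(2\tau))}\to e^{-itD_z}.
\]
So $\N$ contains the translations in $z$. Conjugating $e^{-itH}$ by a translation replaces $V$ by $V(z+\rho,y)$, which tends strongly to zero as $\rho\to\infty$. By Duhamel's formula, $e^{it\Delta}\in\N$. The strong derivative of $e^{-it\Delta}e^{-itH}$ at $t=0$ is $-iV$, so $V\in\N$.

Finally, the vector $a^2$ lies in $\K$, and $e^{\sigma\Delta}\in\N$ for $\sigma>0$. As $\sigma\to\infty$,
\[
\chi\,(4\pi\sigma)^{n/2}e^{\sigma\Delta}(a^2)\to\big(\|a_1\|^2_{L^2}\chi_1,\ \|a_2\|^2_{L^2}\chi_2\big)\quad\hbox{in }L^2(X).
\]
The two constants are equal and positive by Lemma~\ref{lem:isotropic}. Hence $\chi\in\K$.
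\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Fix one of the given directions $\omega$, and let $\psi$ be $V$ or $a$. By Proposition~\ref{prop:structure}, the vectors $e^{-i\tau z}\psi$ and $1_{\{\psi\ne0\}}$ belong to $\K$. Then \eqref{isotropic} gives
\[
\int e^{-i\tau x\cdot\omega}\psi_1(x)\,dx=\int e^{-i\tau x\cdot\omega}\psi_2(x)\,dx,\qquad\tau\in\R .
\]
Letting $\omega$ vary, we see that the Fourier transform of $\psi_1-\psi_2$ vanishes on an open cone. It is real-analytic, so $\psi_1=\psi_2$.
\end{proof}

\section{Proof of Theorem \ref{thm:one} and Theorem \ref{thm:counter}}\label{sec:one}

\subsection{Admissible phases}
Since $\N$ contains the translations in $z$, the function
\[
A(y):=\int_\R a(z,y)^2\,dz
\]
belongs to $\D$. Both $A_1$ and $A_2$ are nonzero elements of $C_c^\infty(\R^{n-1})$. By Sard's theorem they have a common regular value $c>0$ smaller than both maxima. Put
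\[
r:=\dist(\cdot,\{A>c\}).
\]
This function depends only on $y$, and $r\in\D$ by Lemma~\ref{lem:closure}(i). For small $r_0>0$ it is smooth, with $|\nabla r|=1$, in
\[
\OO=\OO_1\sqcup\OO_2:=\{0<r<r_0\}.
\]
By a \emph{cutoff} we mean a real function $\chi=\chi_0(r)h(z)$ with $\chi_0\in C_c^\infty(0,r_0)$ and $h\in C_c^\infty(\R)$. Cutoffs belong to $\K$ by Proposition~\ref{prop:structure}.

We call a real function $\kappa\in C^\infty(\OO)$ an \emph{admissible phase} if $\chi e^{i\tau\kappa}\in\K$ for all cutoffs $\chi$ and all $\tau\in\R$. Every element of $\D$ that is smooth in $\OO$ is admissible. We shall need one more example.

\begin{lemma}\label{lem:curvature}
If $n=3$, then the curvature $\kappa=\Delta r$ of the level curves of $r$ is an admissible phase.
\end{lemma}

\begin{proof}
Let $v\in\K\cap C_c^\infty(\OO)$. Then $rv\in\K$, and differentiating $e^{it\Delta}v$ at $t=0$ shows that $\Delta v\in\K$. Hence $\K$ contains
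\[
Lv:=\tfrac12\big(\Delta(rv)-r\Delta v\big)=\nabla r\cdot\nabla v+\tfrac12\kappa v .
\]
The function $r$ depends on two variables and $|\nabla r|=1$, so its Hessian has rank at most one. Therefore $\nabla r\cdot\nabla\kappa=-|\nabla^2r|^2=-\kappa^2$, and
\[
L\big(\chi_0(r)h(z)\kappa^j\big)=\chi_0'(r)h(z)\kappa^j+\big(\tfrac12-j\big)\chi_0(r)h(z)\kappa^{j+1}.
\]
Since $\frac12-j\ne0$, induction on $j$ gives $\chi\kappa^j\in\K$ for all cutoffs $\chi$ and all $j\ge0$. It remains to sum the exponential series.
\end{proof}

\begin{lemma}\label{lem:matching}
Let $\kappa$ be an admissible phase and let $p\in\OO_1$. There is $p'\in\OO_2$ such that
\begin{multline}\label{matching}
\psi_1\big(p+\lambda\omega+\mu\nabla r_1(p)+t\nabla\kappa_1(p)\big)\\
=\psi_2\big(p'+\lambda\omega+\mu\nabla r_2(p')+t\nabla\kappa_2(p')\big)
\end{multline}
for all $\lambda,\mu,t\in\R$ and all bounded continuous $\psi\in\D$. The same holds with the two copies exchanged.
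\end{lemma}

\begin{proof}
Take a cutoff with $\chi_1(p)\neq0$. We modify $\kappa$ outside a neighborhood of $\supp\chi$ so that it belongs to $C_c^\infty(X)$. Given $\psi,\lambda,\mu$ and $t\ne0$, put $\phi=(\lambda z+\mu r)/t\in\D$. By Proposition~\ref{prop:structure},
\[
W_\tau:=e^{-i\tau\phi}\psi(x+tD/\tau)e^{i\tau\phi}\in\N .
\]
By \eqref{egorov}, $e^{-i\tau\kappa}W_\tau e^{i\tau\kappa}$ converges strongly to multiplication by
\[
G(x):=\psi\big(x+\lambda\omega+\mu\nabla r(x)+t\nabla\kappa(x)\big).
\]
This function is continuous on $\supp\chi$.

Take finitely many such families $W_\tau^1,\dots,W_\tau^l$, with limits $G^1,\dots,G^l$. Apply \eqref{isotropic} to $v=W^1_\tau\cdots W^l_\tau(\chi e^{i\tau\kappa})$ and $v'=\chi e^{i\tau\kappa}$. Letting $\tau\to\infty$, we obtain
\[
\int G^1_1\cdots G^l_1\,\chi_1^2\,dx=\int G^1_2\cdots G^l_2\,\chi_2^2\,dx .
\]
Repetitions among the $G^i$ are allowed. So the images of the measures $\chi_j^2\,dx$ under $(G_j^1,\dots,G_j^l)$, $j=1,2$, have the same moments. They are compactly supported, hence equal. The point $(G_1^1(p),\dots,G_1^l(p))$ lies in their common support. Thus some $p'\in\supp\chi_2$ satisfies $G_2^i(p')=G_1^i(p)$ for $i=1,\dots,l$.

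By compactness of $\supp\chi_2$ and the finite intersection property, one point $p'$ works for all $G$ at once. This proves \eqref{matching} for $t\neq0$, and the case $t=0$ follows by continuity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}\label{sec:proofone}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We distinguish two cases.

\emph{Case 1: for some admissible phase $\kappa$, the vectors $\omega,\nabla r,\nabla\kappa$ span $\R^n$ at some point $p\in\OO$.} For $n=2$ this always holds, with $\kappa=0$. Exchanging the media if necessary, we assume $p\in\OO_1$. Choose a basis among the three vectors. Then Lemma~\ref{lem:matching} provides an affine map $\Psi(x)=Mx+b$ such that
\begin{equation}\label{affine}
\psi_1=\psi_2\circ\Psi\qquad\hbox{for all bounded continuous }\psi\in\D .
\end{equation}
This applies to $V$, $a$ and $\arctan z$, so it only remains to show that $M$ is orthogonal.

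The matrix $M$ is invertible, because $a_1$ is nonzero and compactly supported. By Lemma~\ref{lem:closure}(ii),
\[
|\nabla a|^2=\lim_{t\to0}t^{-1}\big(a(x+t\nabla a(x))-a(x)\big)\in\D .
\]
Applying \eqref{affine} to $a$ and to $|\nabla a|^2$, we find that $|M^{\mathsf T}\xi|=|\xi|$ for every $\xi$ in the range of $\nabla a_2$. This range contains a neighborhood of $0$, since for small $\xi$ the function $a_2(x)-\xi\cdot x$ has an interior extremum in $B$. Hence $M$ is orthogonal.

\emph{Case 2: $n=3$, and the gradient of every admissible phase lies in the span of $\omega$ and $\nabla r$ throughout $\OO$.} Then every admissible phase is constant on each component of the curves $\{z=\mathrm{const},\ r=\mathrm{const}\}$ in $\OO$. These components are smooth closed plane curves. By Lemma~\ref{lem:curvature} they have constant curvature, so they are circles.

Let $\psi\in\{V,a,A\}$ and $\mu\in\R$. The function $\psi(x+\mu\nabla r(x))$ is an admissible phase by Lemma~\ref{lem:closure}(ii), so it is constant on each of these circles. On such a circle $\nabla r$ is a radial unit vector. Since $\mu$ and $z$ are arbitrary, $V_j$, $a_j$ and $A_j$ are invariant under all rotations about the axis of any of the circles in $\OO_j$.

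Now fix $p\in\OO_1$, and let $p'$ be given by Lemma~\ref{lem:matching} with $\kappa=0$. The choice $\psi=\arctan z$ shows that $z(p)=z(p')$. Let $y^1$ and $y^2$ be the centers, in the $y$-plane, of the circles through $p$ and $p'$. The lines $p+\mu\nabla r_1(p)$ and $p'+\mu\nabla r_2(p')$ meet the respective axes at some parameters $\mu_1$ and $\mu_2$. By \eqref{matching}, the function
\[
\mu\mapsto A_1(p+\mu\nabla r_1(p))=A_2(p'+\mu\nabla r_2(p'))
\]
is symmetric about both $\mu_1$ and $\mu_2$. It is nonzero and compactly supported, so it is not periodic. Therefore $\mu_1=\mu_2$.

Using \eqref{matching} once more, we see that $V_1,a_1$, as functions of $(z,|y-y^1|)$, coincide with $V_2,a_2$, as functions of $(z,|y-y^2|)$. The translation $\Psi(z,y)=(z,y-y^1+y^2)$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}
The example rests on the existence of two inequivalent systems of five Clifford matrices on $\R^8$. The same algebraic fact produces non-congruent isoparametric families in \cite{FKM}.

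\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Write $y=(y',y'')$ with $y'=(p,q)\in\mathbb H^2=\R^8$ and $y''\in\R^{n-9}$. Consider the Hopf map
\[
\pi(y')=(\pi_0,\dots,\pi_4):=(|p|^2-|q|^2,\ 2p\bar q)\in\R^5 .
\]
Its fibers are the orbits of right multiplication by unit quaternions. We have $|\pi|=|y'|^2$ and $\nabla\pi_i\cdot\nabla\pi_j=4|\pi|\delta_{ij}$, and the image of Lebesgue measure under $\pi$ is rotation invariant.

The functions on $\R^n$ that are invariant under this action are those of the form $F(z,\pi(y'),y'')$. On them define
\[
\mathcal J:\ F(z,\pi(y'),y'')\mapsto F(z,-\pi(y'),y'').
\]
By the above properties, $\mathcal J$ is unitary on the invariant subspace of $L^2$ and preserves the Dirichlet integral. Hence it commutes with $\Delta$ there. It also commutes with products and complex conjugation, fixes functions of $z$, and preserves integrals.

Let $\zeta\ge0$ be a smooth radial function of $y$ such that $\{\zeta>0\}$ is a small ball centered at $0$. Let $\alpha_0,\dots,\alpha_5$ be nonzero real smooth functions of $z$, with disjoint supports near $0$. Put
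\[
a_1:=\zeta(y)\Big(\alpha_5(z)+\sum_{i=0}^4\alpha_i(z)\pi_i(y')\Big),\qquad a_2:=\mathcal Ja_1 .
\]
By uniqueness in \eqref{scattered}, the scattered wave for $a_1$ is invariant, and $\mathcal J$ maps it to the scattered wave for $a_2$. Formula \eqref{pairing0} then gives $\Lambda^\omega_{0,a_1}=\Lambda^\omega_{0,a_2}$.

Suppose that $a_1=a_2\circ\Psi$, where $\Psi(z,y)=(z,My+b)$ with $M$ orthogonal. Taking $z$ with $\alpha_5(z)\neq0$, we get $b=0$. Let $C_i$ be the symmetric matrix of the quadratic form $\pi_i$ on $\R^{n-1}$. Taking $z$ with $\alpha_i(z)\ne0$, we get $M^{\mathsf T}C_iM=-C_i$ for $i=0,\dots,4$. Hence $C_0C_1C_2C_3C_4$ has trace zero.

On the other hand, these matrices vanish on the variables $y''$. On $\mathbb H^2$ we have $C_0(p,q)=(p,-q)$, while $C_1,\dots,C_4$ are the maps $(p,q)\mapsto(eq,\bar ep)$ for $e=1,\mathbf i,\mathbf j,\mathbf k$. Their product is $-\mathrm{Id}$ on $\mathbb H^2$, so its trace is $-8$. This is a contradiction.
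\end{proof}

\begin{remark}
Theorems~\ref{thm:global} and~\ref{thm:one} remain true, as statements about $V$ and $a$, if finitely many unknown terms $c_l(x)|u|^{2l}u$ with $l>m$ and $c_l\in C_c^\infty(B)$ are added to \eqref{NLS}. Indeed, in the proof of Proposition~\ref{prop:linearization} these terms produce products with more than $2m$ factors not carrying $\eps$, and all such products are negligible. We do not know whether Theorem~\ref{thm:one} holds for $4\le n\le8$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BD} M.~I. Belishev and M.~N. Demchenko, \emph{Elements of noncommutative geometry in inverse problems on manifolds}, J. Geom. Phys. 78 (2014).

\bibitem{BY} D. Burgarth and K. Yuasa, \emph{Quantum system identification}, Phys. Rev. Lett. 108 (2012), 080502.

\bibitem{DN} A. Duca and V. Nersesyan, \emph{Bilinear control and growth of Sobolev norms for the nonlinear Schr\"odinger equation}, J. Eur. Math. Soc. 27 (2025).

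\bibitem{ELLPT} K. El Maddah, M. Lassas, T. Liimatainen, V. Pohjola and T. Tyni, \emph{Reconstruction for an inverse scattering problem with a Kerr type nonlinearity}, arXiv:2606.13337.

\bibitem{ER} G. Eskin and J. Ralston, \emph{The inverse backscattering problem in three dimensions}, Comm. Math. Phys. 124 (1989), 169--215.

\bibitem{FKM} D. Ferus, H. Karcher and H.-F. M\"unzner, \emph{Cliffordalgebren und neue isoparametrische Hyperfl\"achen}, Math. Z. 177 (1981), 479--502.

\bibitem{GU} A. Greenleaf and G. Uhlmann, \emph{Recovering singularities of a potential from singularities of scattering data}, Comm. Math. Phys. 157 (1993), 549--572.

\bibitem{KKL} A. Katchalov, Y. Kurylev and M. Lassas, \emph{Inverse Boundary Spectral Problems}, Chapman \& Hall/CRC, 2001.

\bibitem{KMV} R. Killip, J. Murphy and M. Visan, \emph{The scattering map determines the nonlinearity}, arXiv:2207.02414.

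\bibitem{KLU} Y. Kurylev, M. Lassas and G. Uhlmann, \emph{Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations}, Invent. Math. 212 (2018), 781--857.

\bibitem{LLZ} R.-Y. Lai, X. Lu and T. Zhou, \emph{Partial data inverse problems for the nonlinear time-dependent Schr\"odinger equation}, SIAM J. Math. Anal. 56 (2024).

\bibitem{LOSST} M. Lassas, L. Oksanen, S.~K. Sahoo, M. Salo and A. Tetlow, \emph{Coefficient determination for non-linear Schr\"odinger equations on manifolds}, arXiv:2201.03699.

\bibitem{RS} Rakesh and M. Salo, \emph{Fixed angle inverse scattering for almost symmetric or controlled perturbations}, SIAM J. Math. Anal. 52 (2020), 5467--5499.

\bibitem{RU} Rakesh and G. Uhlmann, \emph{Uniqueness for the inverse backscattering problem for angularly controlled potentials}, Inverse Problems 30 (2014), 065005.

\bibitem{ReedSimon} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis}, Academic Press, 1980.

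\bibitem{SS} V. Serov and J. Sandhu, \emph{Inverse backscattering problem for the generalized nonlinear Schr\"odinger operator in two dimensions}, J. Phys. A 43 (2010), 325206.

\bibitem{Stefanov} P. Stefanov, \emph{Generic uniqueness for two inverse problems in potential scattering}, Comm. Partial Differential Equations 17 (1992), 55--68.

\bibitem{Tataru} D. Tataru, \emph{Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem}, Comm. Partial Differential Equations 20 (1995), 855--884.

\bibitem{Tzou} L. Tzou, \emph{Determining Riemannian manifolds from nonlinear wave observations at a single point}, arXiv:2102.01841.

\bibitem{Weder} R. Weder, \emph{Inverse scattering for the nonlinear Schr\"odinger equation}, Comm. Partial Differential Equations 22 (1997), 2089--2103.

\end{thebibliography}

\end{document}
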